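\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,dsfont,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}
\renewcommand{\proofname}{\normalfont\bfseries Proof}

\newcommand{\Ri}{\mathds{R}}
\newcommand{\Ci}{\mathds{C}}
\newcommand{\Ni}{\mathds{N}}
\newcommand{\one}{\mathds{1}}
\newcommand{\gota}{\mathfrak{a}}
\newcommand{\gotb}{\mathfrak{b}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\cu}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\divv}{div}
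\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\RRe}{Re}
\DeclareMathOperator{\Lim}{Lim}

\begin{document}

\begin{center}
{\Large\bf The Dirichlet-to-Neumann operator\\[5pt]
without unique continuation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study how the Dirichlet-to-Neumann graph of $-\divv a\nabla+c$ on a
Lipschitz domain depends on the real, symmetric, bounded measurable
coefficients. Let $m$ be the dimension of the space of solutions with
vanishing Cauchy data. If the coefficients $G$-converge, then the resolvents
converge uniformly up to an explicit term of rank at most $m$. This bound is
optimal. The graph is continuous at a given operator if and only if $m=0$.
If $m\geq1$, then every real rank one perturbation of the graph occurs as a
limit, even with uniformly convergent coefficients. For the last result we
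prove that the unique continuation property holds for a residual set of
coefficients in $L_\infty$.
\end{abstract}

\section{Introduction}\label{S1}

Let $\Omega\subset\Ri^d$ be a bounded connected Lipschitz domain with boundary
$\Gamma$, where $d\geq2$. Let $p=(a,c)$ consist of a real symmetric uniformly
elliptic matrix $a$ and a real potential $c$, both bounded and measurable. The
Dirichlet-to-Neumann graph of $p$ is
\begin{align*}
D_p=\{(g,h)\in L_2(\Gamma)\times L_2(\Gamma):{}&
 \text{ some } u\in H^1(\Omega)\text{ satisfies } -\divv(a\nabla u)+cu=0,\\
& \ u|_\Gamma=g\text{ and }\nu\cdot a\nabla u=h\}.
\end{align*}
Arendt, ter Elst, Kennedy and Sauter \cite{AEKS} showed that $D_p$ is a
self-adjoint graph with compact resolvent, also when $0$ is a Dirichlet
eigenvalue. Their main convergence result (\cite{AEKS} Theorems~5.3 and~7.7)
says that $(D_{p_n}+iI)^{-1}\to(D_p+iI)^{-1}$ in norm if $a_n\to a$ uniformly,
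$c_n\to c$ weak$^*$ and the limit operator has the unique continuation
property. Unique continuation serves to show that the space $W(p)$ of solutions
with vanishing Cauchy data is trivial, and by \cite{AEKS} Theorem~5.11 it is
enough that $\dim W(p_n)\to\dim W(p)$. The space $W(p)$ is trivial if $d=2$
(Schulz \cite{Sch}) or if $a$ is Lipschitz continuous. For H\"older continuous
$a$ unique continuation can fail (Miller \cite{Mil}), and Filonov \cite{Fil}
found an operator with $W(p)\neq\{0\}$. What happens at such an operator is not
decided in \cite{AEKS}, where the examples of non-convergence are forms
on~$\Ci^2$.

Later work has weakened the mode of convergence. Faraco, Kurylev and Ruiz
\cite{FKR}, Rondi \cite{Ron} and ter Elst, Gordon and Waurick \cite{EGW} treat
$G$- or $H$-convergent coefficients, in situations where the relevant boundary
value problem is uniquely solvable. For operators with smooth coefficients,
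Boo\ss-Bavnbek and Zhu (\cite{BZ} Proposition~4.5.2) obtain continuity of the
Calder\'on projection if the spaces of solutions with vanishing Cauchy data
have constant dimension. All these results give sufficient conditions for
convergence.

The aim of this paper is to find the exact condition, and to describe what
replaces convergence when it fails. We assume neither regularity of the
coefficients, nor unique continuation, nor unique solvability. The answer is
governed by the number $m=\dim W(p)$.

After the preparations in Sections~\ref{S2} and~\ref{S3}, we show in
Section~\ref{S4} that if $a_n$ $G$-converges to $a$ and $c_n\to c$ weak$^*$,
then
\[
\|(D_{p_n}+iI)^{-1}-(D_p+iI)^{-1}-K_n\|\to0
\]
for certain operators $K_n$ of rank at most $m-\dim W(p_n)$. They are given
explicitly by $m$ Robin eigenpairs, and this yields a necessary and sufficient
condition for the convergence of any given sequence (Theorem~\ref{t-defect} and
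Corollary~\ref{c-defect}). In particular the convergence theorem of \cite{AEKS}
extends to $G$-convergence.

The converse is the subject of Section~\ref{S6}. We prove that the graph is
continuous at $p$ if and only if $W(p)=\{0\}$ (Theorem~\ref{t-iff}). For
\emph{every} $p$ with $W(p)\neq\{0\}$ even strong resolvent convergence fails,
along a sequence with $a_n=a$ and $c_n\to c$ uniformly. Moreover, for every
such $p$ each real self-adjoint graph whose resolvent differs from that of
$D_p$ by an operator of rank one is a limit of graphs $D_{p_n}$ with $p_n\to p$
uniformly (Theorem~\ref{t-rankone}). This determines all limits if $m\leq1$.
We also determine all limits for a class of operators in which every value of
$m$ occurs, and it follows that the rank bound is optimal
(Theorem~\ref{t-all} and Example~\ref{x-balls}). For an arbitrary operator with
$m\geq2$ we do not know whether all real perturbations of rank at most $m$ are
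limits. The jumps are caused by a resonance between the boundary and an almost
trapped solution. A similar effect is known in approximate cloaking
\cite{GKLU}.

In order to prescribe the limit we need Runge approximation, which by the
classical duality of Lax and Malgrange amounts to unique continuation. This is
precisely what is missing, and it cannot be restored by smoothing, since a
measurable matrix is in general not a uniform limit of continuous ones. The
main tool of the paper is therefore the following result, proved in
Section~\ref{S5}: the pairs $(a,c)$ with the unique continuation property form
a residual set in the $L_\infty$-topology (Theorem~\ref{t-generic}). We have
not found this in the literature, and it may be useful elsewhere.

\section{The coefficients}\label{S2}

Let $\cp$ be the set of all pairs $p=(a,c)$ as above. It is an open subset of
the real Banach space
$L_\infty(\Omega,\Ri^{d\times d}_{\rm sym})\times L_\infty(\Omega,\Ri)$ with
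norm $\|p\|=\max(\|a\|_\infty,\|c\|_\infty)$, where matrices carry the operator
norm. We write $p_n\to p$ for convergence in this norm. For $\mu\in(0,1)$ let
$\cp_\mu$ be the closed convex set of all $p$ with $\mu I\leq a\leq\mu^{-1}I$
and $|c|\leq\mu^{-1}$ almost everywhere. For $u,v\in H^1(\Omega)$ set
\[
\gota_p(u,v)=\int_\Omega a\nabla u\cdot\overline{\nabla v}
 +\int_\Omega c\,u\,\overline v .
\]
Then $(g,h)\in D_p$ means that there is a $u\in H^1(\Omega)$ with $\Tr u=g$ and
$\gota_p(u,v)=(h,\Tr v)$ for all $v\in H^1(\Omega)$. Moreover,
\[
W(p)=\{u\in H^1_0(\Omega):\gota_p(u,v)=0\text{ for all }v\in H^1(\Omega)\}.
\]
This space is finite dimensional and invariant under complex conjugation.

A {\bf $p$-solution} on an open set $\omega\subset\Omega$ is a function
$u\in H^1_{\rm loc}(\omega)$ with $-\divv(a\nabla u)+cu=0$ weakly on $\omega$.
We use the interior estimates of De Giorgi, Nash and Moser (\cite{GT}
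Chapter~8, \cite{HL} Chapter~4). Weak solutions with a bounded right hand side
are continuous, and positive $p$-solutions satisfy the Harnack inequality. If
$p\in\cp_\mu$, then the H\"older norm and the $H^1$-norm of a $p$-solution on a
relatively compact open subset of $\omega$ are bounded by a multiple of its
$L_1(\omega)$-norm, with constants depending only on $\mu$ and the two sets.
Finally,
\begin{equation}\label{e-mean}
|u(y)|^2\leq C\,r^{-d}\int_{B(y,r)}|u|^2
\end{equation}
for each $p$-solution on $B(y,r)$ with $r\leq1$, where $C$ depends only on $d$
and $\mu$.

\begin{definition}
We say that $p_n=(a_n,c_n)$ {\bf $G$-converges} to $p=(a,c)$ if all these pairs
belong to one set $\cp_\mu$, if $c_n\to c$ weak$^*$ in $L_\infty(\Omega)$, and
if for each $f\in H^{-1}(\Omega)$ the solutions $u_n\in H^1_0(\Omega)$ of
$-\divv(a_n\nabla u_n)=f$ converge weakly to the solution of the same problem
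for $a$.
\end{definition}

This includes uniform convergence, almost everywhere convergence within
$\cp_\mu$, and periodic homogenization. It is a standard fact that
$G$-convergence does not depend on boundary conditions: if $u_n\to u$ weakly in
$H^1(\Omega)$ and the sequence $\divv(a_n\nabla u_n)$ is relatively compact in
$H^{-1}(\Omega)$, then $a_n\nabla u_n\to a\nabla u$ weakly in $L_2(\Omega)^d$
(see \cite{All} Sections~1.2 and~1.3).

\begin{lemma}\label{l-G}
Suppose that $p_n$ $G$-converges to $p$. Let $u_n\to u$, $f_n\to f$ and
$g_n\to g$ weakly in $H^1(\Omega)$, $L_2(\Omega)$ and $L_2(\Gamma)$,
respectively. If $\gota_{p_n}(u_n,v)=(f_n,v)+(g_n,\Tr v)$ for all $n$ and all
$v\in H^1(\Omega)$, then $\gota_p(u,v)=(f,v)+(g,\Tr v)$ for all
$v\in H^1(\Omega)$.
\end{lemma}
\begin{proof}
The sequence $\divv(a_n\nabla u_n)=c_nu_n-f_n$ is bounded in $L_2(\Omega)$, so
$a_n\nabla u_n\to a\nabla u$ weakly. Also $c_nu_n\to cu$ weakly, because
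$u_n\to u$ strongly in $L_2(\Omega)$.
\end{proof}

\section{Self-adjoint graphs and Robin operators}\label{S3}

We use the terminology for graphs of \cite{AEKS} Section~3. Let $A$ and $B$ be
self-adjoint graphs in $L_2(\Gamma)$ and let
$\lambda,\zeta\in\rho(A)\cap\rho(B)$. Write
$\Delta(\zeta)=(A-\zeta I)^{-1}-(B-\zeta I)^{-1}$. The resolvent identity gives
\begin{equation}\label{e-res}
\Delta(\zeta)=\big(I+(\zeta-\lambda)(A-\zeta I)^{-1}\big)\,\Delta(\lambda)\,
 \big(I+(\zeta-\lambda)(B-\zeta I)^{-1}\big).
\end{equation}
So the rank of $\Delta(\zeta)$ is independent of $\zeta$. We denote it by
$r(A,B)$. We write $A_n\to A$ if $(A_n+iI)^{-1}\to(A+iI)^{-1}$ in norm. Let
$\beta\in\Ri$ with $-\beta\in\rho(A)$. As for operators, $A_n\to A$ if and only
if $-\beta\in\rho(A_n)$ for large $n$ and
$(A_n+\beta I)^{-1}\to(A+\beta I)^{-1}$ in norm. Each bounded self-adjoint
operator $R$ equals $(B+\beta I)^{-1}$ for exactly one self-adjoint graph,
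namely $B=\{(Ry,y-\beta Ry):y\in L_2(\Gamma)\}$.

A graph is called {\bf real} if it is invariant under complex conjugation.
Write $h\otimes h$ for the operator $g\mapsto(g,h)\,h$. The graph $D_p$ is real
and self-adjoint, and it has compact resolvent (\cite{AEKS} Theorem~4.5 and
Proposition~4.8). Hence its spectrum is a discrete set of eigenvalues. If $B$
is a real self-adjoint graph with $r(B,D_p)\leq m<\infty$, then $B$ has compact
resolvent too. So there are $\beta,\tau_k\in\Ri$ and real $h_k\in L_2(\Gamma)$
such that
\begin{equation}\label{e-form}
(B+\beta I)^{-1}=(D_p+\beta I)^{-1}+\sum_{k=1}^m\tau_k\,h_k\otimes h_k .
\end{equation}

Once $\beta\in\Ri$ is fixed we write
\[
\gotb_p(u,v)=\gota_p(u,v)+\beta\,(\Tr u,\Tr v),
\]
and $L_p$ denotes the self-adjoint Robin operator in $L_2(\Omega)$ associated
with $\gotb_p$. It has compact resolvent. By the trace inequality, for each
$\mu$ there is a $\kappa_0>0$ such that
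\begin{equation}\label{e-ell}
\gotb_p(u,u)+\kappa_0\,\|u\|_{L_2(\Omega)}^2\geq\tfrac\mu2\,\|u\|_{H^1(\Omega)}^2
\end{equation}
for all $p\in\cp_\mu$ and $u\in H^1(\Omega)$. Clearly
$W(p)=\{u\in\ker L_p:\Tr u=0\}$, and $-\beta$ is an eigenvalue of $D_p$ if and
only if some element of $\ker L_p$ has non-zero trace. Therefore
\begin{equation}\label{e-ker}
-\beta\in\rho(D_p)\quad\Longleftrightarrow\quad\ker L_p=W(p).
\end{equation}
In that case we write $R_p=(D_p+\beta I)^{-1}$. For each $g\in L_2(\Gamma)$
there is then a $u\in H^1(\Omega)$, unique modulo $W(p)$, with
$\gotb_p(u,v)=(g,\Tr v)$ for all $v\in H^1(\Omega)$, and $R_pg=\Tr u$.

\section{Resolvent convergence up to finite rank}\label{S4}

Throughout this section $p_n$ $G$-converges to $p$ and $m=\dim W(p)$. Fix
$\beta\in\Ri$ with $-\beta\in\rho(D_p)$, and $\delta>0$ such that $L_p$ has no
non-zero eigenvalue in $[-2\delta,2\delta]$. We call the eigenvalues of
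$L_{p_n}$ in $[-\delta,\delta]$ {\bf small}. Let $P_n$ be the corresponding
spectral projection and let $P$ be the orthogonal projection of $L_2(\Omega)$
onto $W(p)$.

We shall twice use the following remark. Let $E_n$ be bounded operators and $E$
a compact operator on a Hilbert space. If $E_ng_n\to Eg$ in norm whenever
$g_n\to g$ weakly, also along subsequences, then $\|E_n-E\|\to0$.

\begin{lemma}\label{l-small}
One has $\|P_n-P\|\to0$. For large $n$ the operator $L_{p_n}$ has exactly $m$
small eigenvalues $\lambda_{n1},\dots,\lambda_{nm}$, counted with multiplicity,
and they tend to $0$. If $\varphi_{n1},\dots,\varphi_{nm}$ are corresponding
orthonormal eigenfunctions, then $\Tr\varphi_{nk}\to0$ in $L_2(\Gamma)$.
\end{lemma}
\begin{proof}
Let $f_n\to f$ weakly in $L_2(\Omega)$. By (\ref{e-ell}) the sequence
$u_n=(L_{p_n}+\kappa_0I)^{-1}f_n$ is bounded in $H^1(\Omega)$. By
Lemma~\ref{l-G} its only weak limit point is $(L_p+\kappa_0I)^{-1}f$. So it
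converges in $L_2(\Omega)$. Thus $L_{p_n}\to L_p$ in the norm resolvent sense,
which gives the statements on $P_n$ and the eigenvalues. The $\varphi_{nk}$ are
bounded in $H^1(\Omega)$ and their weak limit points belong to $W(p)$. Now use
that the trace operator is compact.
\end{proof}

The traces are small, but so are the eigenvalues. The next theorem shows that
their quotients are the only obstruction to convergence. The condition on
$\beta$ excludes only countably many values.

\begin{thm}\label{t-defect}
Suppose in addition that $-\beta\in\rho(D_{p_n})$ for all large $n$. Define
\[
F_n=\sum_{k:\ \lambda_{nk}\neq0}\frac{1}{\lambda_{nk}}\,
 \Tr\varphi_{nk}\otimes\Tr\varphi_{nk}.
\]
Then $\|R_{p_n}-R_p-F_n\|\to0$. In particular, $D_{p_n}\to D_p$ if and only if
$\|F_n\|\to0$.
\end{thm}
\begin{proof}
Let $g_n\to g$ weakly in $L_2(\Gamma)$. Choose $u_n$ with
$\gotb_{p_n}(u_n,v)=(g_n,\Tr v)$ for all $v\in H^1(\Omega)$. Taking
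$v=\varphi_{nk}$ gives $\lambda_{nk}(u_n,\varphi_{nk})=(g_n,\Tr\varphi_{nk})$.
If $\lambda_{nk}=0$, then $\Tr\varphi_{nk}=0$ by (\ref{e-ker}). Hence
$\Tr P_nu_n=F_ng_n$. So $y_n=(I-P_n)u_n$ satisfies
$\Tr y_n=(R_{p_n}-F_n)g_n$ and
\[
\gotb_{p_n}(y_n,v)=(g_n,\Tr v)-(f_n,v),\qquad\text{where}\quad
f_n=\sum_{k=1}^m(g_n,\Tr\varphi_{nk})\,\varphi_{nk}.
\]
By Lemma~\ref{l-small} one has $f_n\to0$ in $L_2(\Omega)$.

We claim that $(y_n)$ is bounded in $H^1(\Omega)$. If not, then along a
subsequence $\|y_n\|_{H^1}\to\infty$ and $\hat y_n=y_n/\|y_n\|_{H^1}$ has a
weak limit $\hat y$. Lemma~\ref{l-G} gives $\hat y\in\ker L_p=W(p)$. But
$P\hat y=\lim P_n\hat y_n=0$, so $\hat y=0$. Then $\hat y_n\to0$ in
$L_2(\Omega)$ and $\gotb_{p_n}(\hat y_n,\hat y_n)\to0$, which contradicts
(\ref{e-ell}).

By Lemma~\ref{l-G} each weak limit point $y$ of $(y_n)$ satisfies
$\gotb_p(y,v)=(g,\Tr v)$ for all $v$, so $\Tr y=R_pg$. Therefore
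$(R_{p_n}-F_n)g_n\to R_pg$ in norm. Since $R_p$ is compact, the theorem
follows.
\end{proof}

\begin{cor}\label{c-defect}
Write $m_n=\dim W(p_n)$.
\begin{enumerate}[label={\rm(\alph*)}]
\item For large $n$ one has $m_n\leq m$, and there are operators $K_n$ of rank
at most $m-m_n$ such that $\|(D_{p_n}+iI)^{-1}-(D_p+iI)^{-1}-K_n\|\to0$.
\item If $D_{p_n}$ converges to a self-adjoint graph $B$ in the strong
resolvent sense, then $B$ is real and $r(B,D_p)\leq m-\limsup m_n$.
\item If $m_n=m$ for large $n$, in particular if $W(p)=\{0\}$, then
$D_{p_n}\to D_p$.
\end{enumerate}
\end{cor}
\begin{proof}
Choose $\beta$ as in Theorem~\ref{t-defect}. By (\ref{e-ker}) exactly $m_n$ of
the small eigenvalues vanish. So $m_n\leq m$ and $F_n$ has rank at most
$m-m_n$. Apply (\ref{e-res}) with $\zeta=-i$ and $\lambda=-\beta$. The two
outer factors have norm at most $1+|\beta-i|$, and (a) follows. Statement (c)
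is a special case. Finally, the rank is lower semicontinuous under strong
limits, and a strong resolvent limit of real graphs is real. This gives (b).
\end{proof}

\section{Unique continuation is generic}\label{S5}

We say that $p\in\cp$ has the {\bf unique continuation property} if for each
connected open $\omega\subset\Omega$ the only $p$-solution on $\omega$ which
vanishes on a non-empty open set is $0$. The main result of this section is as
follows.

\begin{thm}\label{t-generic}
The set of all $p\in\cp$ with the unique continuation property is residual in
$\cp$. In particular, it is dense.
\end{thm}

The idea is that a failure of unique continuation which survives all small
perturbations forces a Lipschitz stability estimate for a Cauchy problem. We
disprove such an estimate by producing Hadamard instability, first between two
nearby small balls (Proposition~\ref{p-step}) and then along a chain of balls
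(Proposition~\ref{p-chain}).

In this section functions are real valued, unless stated otherwise. Fix
$\mu\in(0,1)$ and an open ball $O=B(x_*,r_*)\subset\Omega$. We assume that
$r_*\leq1$ is so small, depending only on $\mu$ and $d$, that the forms
$\gota_p$ with $p\in\cp_\mu$ are uniformly coercive on $H^1_0(O)$. Let
$\ca_p\colon H^1_0(O)\to H^{-1}(O)$ be the associated operator and
$G_p=\ca_p^{-1}$. Set
\[
O'=B(x_*,\tfrac12r_*),\qquad \Sigma=\{x:\tfrac34r_*<|x-x_*|<r_*\}.
\]

For a compact operator $T$ with singular values $s_1(T)\geq s_2(T)\geq\dots$
write $\pi_N(T)=s_1(T)\cdots s_N(T)$. This is the norm of the $N$-th exterior
power of $T$. Hence $\pi_N$ is submultiplicative, $\pi_N(T^*)=\pi_N(T)$, and
$|\det((Te_k,f_l))|\leq\pi_N(T)$ for orthonormal systems $e_1,\dots,e_N$ and
$f_1,\dots,f_N$. Also $\pi_N(T)\leq(\|T\|_{\rm HS}^2/N)^{N/2}$ by the
inequality between the arithmetic and geometric means.

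The first lemma is a variant of the argument of Li \cite{Li} for the sharp
bound on the dimension of spaces of solutions of polynomial growth; see also
Colding and Minicozzi \cite{CM}. Given $p$ and $x$, let $\cs(r)$ be the closed
subspace of $L_2(B(x,r))$ consisting of the $p$-solutions.

\begin{lemma}\label{l-upper}
There are $\gamma>0$ and $N_0$, depending only on $d$ and $\mu$, such that the
restriction operator $J\colon\cs(R)\to\cs(\rho)$ satisfies
\[
\pi_N(J)\leq(\rho/R)^{\gamma N^{d/(d-1)}}
\]
whenever $p\in\cp_\mu$, $B(x,R)\subset O$, $0<3\rho\leq R$ and $N\geq N_0$.
\end{lemma}
\begin{proof}
Let $\eps\in(0,1]$ and $(1+\eps)r\leq R$. Let $(u_k)$ be an orthonormal basis
of $\cs((1+\eps)r)$. Since $\sum_ku_k(y)^2$ is the squared norm of the
evaluation at $y$, it follows from (\ref{e-mean}) that
$\sum_ku_k(y)^2\leq C((1+\eps)r-|y-x|)^{-d}$. Integration over $B(x,r)$ shows
that the restriction $J_\eps\colon\cs((1+\eps)r)\to\cs(r)$ satisfies
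$\|J_\eps\|_{\rm HS}^2\leq C_1\eps^{1-d}$. For $N\geq e^2C_1$ choose
$\eps=(e^2C_1/N)^{1/(d-1)}$. Then $\pi_N(J_\eps)\leq e^{-N}$. The operator $J$
is the product of a contraction and at least $(2\eps)^{-1}\log(R/\rho)$ such
restrictions.
\end{proof}

For the Laplacian there is a lower bound with the same power of $N$. We need
propagation of smallness from measurable sets, which goes back to Nadirashvili;
see \cite{LM} Theorem~2.1. Let $\omega$ be bounded, open and connected, let
$Q\subset\omega$ be compact and let $\theta>0$. Then there are $C>0$ and
$\alpha\in(0,1)$ such that
\begin{equation}\label{e-PS}
\|u\|_{L_2(Q)}\leq C\,\|u\|_{L_2(E)}^\alpha\,\|u\|_{L_2(\omega)}^{1-\alpha}
\end{equation}
for all harmonic $u$ on $\omega$ and all measurable $E\subset Q$ with
$|E|\geq\theta$. (The reference uses suprema. To pass to $L_2$-norms, shrink
$\omega$, and replace $E$ by its subset on which
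$u^2\leq2|E|^{-1}\int_Eu^2$.)

We call $(E,K)$ a {\bf $\rho$-pair} if there are $x,y\in O'$ with
$4\rho\leq|x-y|\leq8\rho$ such that $E\subset B(x,\rho)$ and
$K\subset B(y,\rho)$ are compact sets, each with at least a quarter of the
measure of its ball. We always assume that $\rho\leq r_*/20$.

\begin{lemma}\label{l-lower}
Let $G$ be the inverse of the Dirichlet Laplacian on $O$. There is a $C_0>0$,
depending only on $d$, such that for each $\rho$-pair $(E,K)$ there is a
$b>0$ with $s_N(\one_KG\one_E)\geq b\exp(-C_0N^{1/(d-1)})$ for all $N\in\Ni$.
\end{lemma}
\begin{proof}
Translate and rescale so that $x=0$ and $\rho=1$, and write $B_r=B(0,r)$. Below
$C$ depends only on $d$, whereas $b>0$ may also depend on the norm of the
rescaled operator $G$. Both may change from line to line.

Choose $k\leq CN^{1/(d-1)}$ such that the space of harmonic polynomials of
degree at most $k$ has dimension at least $N$. Let $\phi$ be such a polynomial
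and $\psi=\phi\one_{B_1}$. Fix $\chi\in C_c^\infty(B_3)$ with $\chi=1$ on
$B_2$. Homogeneous harmonic polynomials of different degrees are orthogonal, so
$\|\Delta(\chi\phi)\|_2\leq C\|\phi\|_{L_2(B_4)}\leq C4^k\|\psi\|_2$. Hence
\[
\|\psi\|_2^2=\int\psi\,\chi\phi=-\int(G\psi)\,\Delta(\chi\phi)
\leq C4^k\,\|\psi\|_2\,\|G\psi\|_{L_2(B_3\setminus B_2)}.
\]
The function $G\psi$ is harmonic on $\omega=\{1<|z|<10\}$, and $K$ is contained
in $Q=\{2\leq|z|\leq9\}$. So (\ref{e-PS}) gives
$\|G\psi\|_{L_2(K)}\geq be^{-Ck}\|\psi\|_2$. Therefore
$s_N(\one_KG\one_{B_1})\geq be^{-Ck}$.

Taking the adjoint, we find an $N$-dimensional space of $g\in L_2(K)$ on which
$\|Gg\|_{L_2(B_1)}\geq be^{-Ck}\|g\|_2$. These functions $Gg$ are harmonic on
$B_2$. A second application of (\ref{e-PS}), with $\omega=B_2$ and
$Q=\overline{B_1}$, gives $\|Gg\|_{L_2(E)}\geq be^{-Ck}\|g\|_2$. Take the
adjoint once more.
\end{proof}

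Analytic interpolation transfers this lower bound from the Laplacian to
coefficients which are close to any given ones.

\begin{prop}\label{p-step}
Let $p_0\in\cp_\mu$ and $\tau\in(0,1)$. Write $p_t=(1-t)p_0+t(I,0)$. There is a
$\rho_0>0$ with the following property. If $\rho\leq\rho_0$ and $(E,K)$ is a
$\rho$-pair, then there is no $M>0$ such that
\begin{equation}\label{e-stable}
\|G_{p_t}\psi\|_{L_2(K)}\leq M\,\|G_{p_t}\psi\|_{L_2(\Sigma)}
\qquad\text{for all }t\in[0,\tau]\text{ and }\psi\in L_2(E).
\end{equation}
\end{prop}
\begin{proof}
Complexify the spaces. There is an open rectangle $S\subset\Ci$ containing
$[0,1]$ such that the forms $\gota_{p_t}$ with $t\in S$ are uniformly coercive
on $H^1_0(O)$. So $T_t=\one_KG_{p_t}\one_E$ is holomorphic and bounded on $S$.
By the two-constants theorem there is an $\alpha\in(0,1)$, depending only on
$S$ and $\tau$, such that
\begin{equation}\label{e-two}
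|f(1)|\leq\big(\max_{[0,\tau]}|f|\big)^\alpha\big(\sup_S|f|\big)^{1-\alpha}
\end{equation}
for every bounded holomorphic $f$ on $S$.

Suppose that (\ref{e-stable}) holds. In what follows $M_1,M_2$ are independent
of $N$ and $t$. Let $e_k$ and $f_k$ be the first $N$ right and left singular
vectors of $T_1$, and define $f(t)=\det((T_te_k,f_l))$. Then $|f|\leq M_1^N$ on
$S$, and by Lemma~\ref{l-lower}
\[
|f(1)|=\pi_N(T_1)\geq b^N\exp(-C_0N^{d/(d-1)}).
\]
Let $R=r_*/4$ and let $x$ be the centre of the ball containing $E$. If
$g\in L_2(\Sigma)$ and $t\in[0,\tau]$, then $G_{p_t}g$ is a $p_t$-solution on
$B(x,R)$. So $\one_EG_{p_t}\one_\Sigma$ factors through the operator $J$ of
Lemma~\ref{l-upper}. By (\ref{e-stable}) and the symmetry of $G_{p_t}$,
\[
|f(t)|\leq\pi_N(T_t)\leq M^N\pi_N(\one_EG_{p_t}\one_\Sigma)
\leq M_2^N(\rho/R)^{\gamma N^{d/(d-1)}}
\]
for all $t\in[0,\tau]$ and $N\geq N_0$. Insert these bounds in (\ref{e-two}),
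take logarithms, divide by $N^{d/(d-1)}$ and let $N\to\infty$. One obtains
$\alpha\gamma\log(R/\rho)\leq C_0$. This is false for small $\rho$.
\end{proof}

The good value of $t$ depends on the pair $(E,K)$. In order to move along a
chain of balls we must therefore add solutions which belong to different
coefficients. The next lemma makes this possible. From now on fix $p_0$ and
$\eta>0$ such that every $p$ with $\|p-p_0\|\leq3\eta$ belongs to $\cp_\mu$.

\begin{lemma}\label{l-glue}
Let $v_2\in H^1_0(O)$ and $\eps\in(0,\eta]$. There is a $\Lambda\geq1$ with the
following property. Let $v_1\in H^1_0(O)$ and $\sigma\leq2\eta$, and let
$\|p_1-p_0\|\leq\sigma$ and $\|p_2-p_0\|\leq\sigma$. Then there are
$\lambda\in[\Lambda^{-1},1]$ and $p$ with $\|p-p_0\|\leq\sigma+\eps$ such that
\[
\|\ca_p(\lambda v_1+v_2)-\lambda\ca_{p_1}v_1-\ca_{p_2}v_2\|_{H^{-1}(O)}\leq\eps .
\]
\end{lemma}
\begin{proof}
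Let $\kappa=1+12\eta/\eps$ and $\lambda\in(0,1]$. We define $p=(a,c)$ pointwise
on $O$, and set $p=p_0$ elsewhere. Write $\xi_1=\lambda\nabla v_1$,
$\xi_2=\nabla v_2$, $\xi=\xi_1+\xi_2$ and $\zeta=(a_2-a_1)\xi_2$. Where
$|\xi_1|>\kappa|\xi_2|$, set
\[
a=a_1+\frac{\zeta\xi^T+\xi\zeta^T}{|\xi|^2}
 -\frac{(\zeta\cdot\xi)\,\xi\xi^T}{|\xi|^4}.
\]
Then $a\xi=a_1\xi_1+a_2\xi_2$ and
$|a-a_1|\leq3|\zeta|/|\xi|\leq12\eta/(\kappa-1)=\eps$. Elsewhere set $a=a_2$,
so that $|a\xi-a_1\xi_1-a_2\xi_2|\leq4\eta|\xi_1|$. Define $c$ in the same way
from the scalars $\lambda v_1$ and $v_2$. The square of the norm in the lemma
is then at most
\[
e(\lambda)=16\eta^2\int_O\Big(|\lambda\nabla v_1|^2\,
 \one_{\{|\lambda\nabla v_1|\leq\kappa|\nabla v_2|\}}
 +|\lambda v_1|^2\,\one_{\{|\lambda v_1|\leq\kappa|v_2|\}}\Big).
\]
Summing a geometric series at each point gives
$\sum_{j\geq0}e(2^{-j})\leq32\eta^2\kappa^2\|v_2\|_{H^1}^2$. Hence
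$e(2^{-j})\leq\eps^2$ for some $j\leq j_0$, where $j_0$ depends only on $v_2$,
$\eps$ and $\eta$. Take $\Lambda=2^{j_0}$.
\end{proof}

Fix an open ball $U$ with $\overline U\subset O'$. Let
$\cu\subset H^{-1}(O)$ be the space of functionals which annihilate all
elements of $H^1_0(O)$ that vanish on $U$. For $\sigma\in(0,2\eta]$ we call
$v\in H^1_0(O)$ {\bf $\sigma$-admissible} if $\ca_pv\in\cu$ for some $p$ with
$\|p-p_0\|\leq\sigma$. Such a $v$ is a $p$-solution on
$O\setminus\overline U$. Define the {\bf unstable set} $X_\sigma$ to be the set
of all $x\in O'$ such that
\[
\sup\Big\{\int_{B(x,s)}|v|:\ v\text{ is $\sigma$-admissible and }
 \|v\|_{L_2(\Sigma)}\leq1\Big\}=\infty
\]
for all small $s>0$. It is relatively closed in $O'$ and increases with
$\sigma$. It contains $\overline U$, since each $v\in C_c^\infty(U)$ is
admissible. Multiples of admissible functions are admissible. So by the
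interior estimates and a covering argument, for each compact
$K\subset O'\setminus X_\sigma$ there is an $M>0$ such that
\begin{equation}\label{e-K}
\|v\|_{L_2(K)}\leq M\,\|v\|_{L_2(\Sigma)}
\qquad\text{for all $\sigma$-admissible }v .
\end{equation}
We next show that this estimate persists if one allows sources on the unstable
set.

\begin{lemma}\label{l-absorb}
Let $0<\sigma<\sigma'\leq2\eta$. Let $E\subset X_\sigma$ and
$K\subset O'\setminus X_{\sigma'}$ be compact. Then there is an $M>0$ such that
$\|G_p\psi\|_{L_2(K)}\leq M\|G_p\psi\|_{L_2(\Sigma)}$ for all $\psi\in L_2(E)$
and all $p$ with $\|p-p_0\|\leq\sigma$.
\end{lemma}
\begin{proof}
Let $M$ be as in (\ref{e-K}) for $\sigma'$. Fix $\psi$ and $p$, and write
$v_0=G_p\psi$ and $Y=K\cup\Sigma$. It suffices to approximate $v_0$ in $L_2(Y)$
by $\sigma'$-admissible functions. Note that $E$ has positive distance to $Y$.

Let $s>0$ be small. Split $E$ into disjoint Borel sets $E_1,\dots,E_n$ with
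$E_k\subset B(x_k,s)$ and $x_k\in E$. Set $\kappa_k=\int_{E_k}\psi$. Let
$\eps>0$ with $2n\eps\leq\sigma'-\sigma$. Starting from $v_0$ and $p^0=p$ we
construct $v_k\in H^1_0(O)$, coefficients $p^k$, probability densities
$\nu_k\in L_2(B(x_k,s))$ and $e_k\in H^{-1}(O)$ such that
\begin{gather*}
\ca_{p^k}v_k-\Big(\psi-\sum_{l\leq k}\kappa_l\nu_l+e_k\Big)\in\cu,\qquad
\|e_k\|_{H^{-1}(O)}\leq k\eps,\\
\|p^k-p_0\|\leq\sigma+2k\eps,\qquad
\|v_k-v_0\|_{L_2(Y)}\leq k(M+1)\eps .
\end{gather*}
Suppose that step $k-1$ has been done. Let $\Lambda$ be as in
Lemma~\ref{l-glue} for the function $v_{k-1}$. Since $x_k\in X_\sigma$, there
is a $\sigma$-admissible $y$ with
\[
\|y\|_{L_2(\Sigma)}\leq\eps\qquad\text{and}\qquad
\int_{B(x_k,s)}|y|\geq\Lambda\Big(1+\frac{|\kappa_k|}\eps+\int_O|v_{k-1}|\Big).
\]
Then $\|y\|_{L_2(K)}\leq M\eps$. Apply Lemma~\ref{l-glue} to $y$ and $v_{k-1}$
to obtain $\lambda$ and coefficients $\tilde p$, and set
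$v_k=\lambda y+v_{k-1}$. Then $I_k=\int_{B(x_k,s)}|v_k|\geq1+|\kappa_k|/\eps$.
Let $p^k$ be obtained from $\tilde p$ by adding
$-\kappa_kI_k^{-1}(\sgn v_k)\one_{B(x_k,s)}$ to the potential. This function is
bounded by $\eps$, and $\ca_{p^k}v_k=\ca_{\tilde p}v_k-\kappa_k\nu_k$ with
$\nu_k=I_k^{-1}|v_k|\one_{B(x_k,s)}$. This completes step $k$.

Write $\tilde\psi=\psi-\sum_{l\leq n}\kappa_l\nu_l$. Then
$v=v_n-G_{p^n}(\tilde\psi+e_n)$ is $\sigma'$-admissible. If $g\in L_2(Y)$ has
norm $1$, then $G_{p^n}g$ is a solution on a fixed neighbourhood of $E$. So it
is H\"older continuous near $E$, with an exponent $\theta>0$ and a bound that
are independent of $g$, $s$ and $\eps$. Therefore
\[
|(G_{p^n}\tilde\psi,g)|
=\Big|\sum_{l\leq n}\int(\psi\one_{E_l}-\kappa_l\nu_l)\,G_{p^n}g\Big|
\leq Cs^\theta\|\psi\|_1 .
\]
Hence $\|v-v_0\|_{L_2(Y)}\leq C(n\eps+s^\theta\|\psi\|_1)$, with $C$
independent of $s$ and $\eps$. Choose first $s$ and then $\eps$ small.
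\end{proof}

\begin{prop}\label{p-chain}
The set $X_{2\eta}$ meets every open ball $B\subset O'$.
\end{prop}
\begin{proof}
We may assume that $U$ and $B$ have different centres. Choose $\tau\in(0,1)$
with $\|p_t-p_0\|\leq\eta$ for all $t\in[0,\tau]$, and let $\rho_0$ be as in
Proposition~\ref{p-step}. If $\rho\leq\rho_0$ is small enough, then there are
balls $B_0,\dots,B_n\subset O'$ of radius $\rho$ with $B_0\subset U$ and
$B_n\subset B$, such that the distance between consecutive centres lies in
$[4\rho,8\rho]$. Set $\sigma_k=\eta(1+k/n)$. We show by induction that
$|B_k\cap X_{\sigma_k}|\geq\frac12|B_k|$. This is clear for $k=0$. If it holds
for $k$ and fails for $k+1$, then there is a $\rho$-pair $(E,K)$ with
$E\subset X_{\sigma_k}$ and $K\subset O'\setminus X_{\sigma_{k+1}}$. Now
Lemma~\ref{l-absorb} gives (\ref{e-stable}), which contradicts
Proposition~\ref{p-step}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{t-generic}}]
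Let $\mu$, $O$ and $U$ be as above, let $B\subset O'$ be an open ball and let
$n\in\Ni$. Let $\cn$ be the set of all $p\in\cp_\mu$ for which there is a
$p$-solution $u$ on $O$ with
\[
\|u\|_{H^1(O)}\leq n,\qquad u=0\text{ on }U,\qquad u\geq1\text{ on }B .
\]
By weak compactness $\cn$ is closed.

Suppose that $p$ does not have the unique continuation property, and let $u$ be
a real solution on $\omega$ which shows this. The interior of the zero set of
$u$ has a boundary point in $\omega$. Each neighbourhood of this point contains
a ball on which $u$ vanishes and a ball on which $u$ or $-u$ has a positive
lower bound. So $p$ belongs to one of the sets $\cn$, with $\mu$ and all
centres and radii rational. There are countably many such sets. Hence it
remains to show that $\cn$ has empty interior.

Suppose that $\cn$ contains the closed ball with centre $p_0$ and radius
$3\eta$. Let $v$ be $2\eta$-admissible, with coefficients $p=(a,c)$. Then
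$p'=(a,c+\eta(\sgn v)\one_B)\in\cn$. Let $u$ be a corresponding $p'$-solution.
Fix $\chi\in C_c^\infty(O)$ with $\chi=1$ on a neighbourhood of
$O\setminus\Sigma$. Then $\gota_{p'}(u,\chi v)=0$. Also $\gota_p(v,\chi u)=0$,
since $\chi u$ vanishes on $U$. Therefore
\[
\eta\int_B|v|\leq\eta\int_Bu\,|v|=\gota_p(v,\chi u)-\gota_p(u,\chi v)
=\int_\Sigma(u\,a\nabla v-v\,a\nabla u)\cdot\nabla\chi
\leq Cn\,\|v\|_{L_2(\Sigma)},
\]
where the last step is the interior $H^1$-estimate for $v$ in $\Sigma$. So
$B\cap X_{2\eta}=\emptyset$. This contradicts Proposition~\ref{p-chain}.
\end{proof}

\section{The limits of Dirichlet-to-Neumann graphs}\label{S6}

We now turn to the converse of Corollary~\ref{c-defect}. The first main theorem
of this section characterizes the points of continuity. It shows that the
strongest and the weakest of the natural continuity statements are equivalent.

\begin{thm}\label{t-iff}
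Let $p=(a,c)\in\cp$. The following are equivalent.
\begin{enumerate}[label={\rm(\roman*)}]
\item $W(p)=\{0\}$.
\item $D_{p_n}\to D_p$ in the norm resolvent sense whenever $p_n$
$G$-converges to $p$.
\item $D_{(a,c_n)}\to D_p$ in the strong resolvent sense whenever $c_n\to c$
uniformly.
\end{enumerate}
\end{thm}

Let $\Lim(p)$ be the set of all self-adjoint graphs $B$ such that
$D_{p_n}\to B$ in the norm resolvent sense for some sequence with
$\|p_n-p\|\to0$. A diagonal argument shows that
\begin{equation}\label{e-diag}
p_n\to p,\quad B_n\in\Lim(p_n),\quad B_n\to B
\qquad\Longrightarrow\qquad B\in\Lim(p).
\end{equation}

\begin{thm}\label{t-rankone}
Let $p\in\cp$ with $W(p)\neq\{0\}$. Then $\Lim(p)$ contains every real
self-adjoint graph $B$ with $r(B,D_p)\leq1$.
\end{thm}

\begin{thm}\label{t-all}
Let $p\in\cp$ and $m=\dim W(p)$. Suppose that $m\leq1$, or that $W(p)$ has a
basis of real functions supported in pairwise disjoint closed balls contained
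in $\Omega$. Then for a self-adjoint graph $B$ the following are equivalent.
\begin{enumerate}[label={\rm(\roman*)}]
\item $D_{p_n}\to B$ in the strong resolvent sense for some sequence $(p_n)$
which $G$-converges to~$p$.
\item $B\in\Lim(p)$.
\item $B$ is real and $r(B,D_p)\leq m$.
\end{enumerate}
\end{thm}

The proofs need some preparation. Let $p=(a,c)\in\cp$ and fix $\beta\in\Ri$
with $-\beta\in\rho(D_p)$. We use the notation of Section~\ref{S4} for families
$p_\eps$ with $\eps\downarrow0$. The first lemma is first order perturbation
theory.

\begin{lemma}\label{l-first}
Let $p_\eps=(a,c+q_\eps)\in\cp$, where $q_\eps/\eps\to q$ uniformly. Let $k$ be
the dimension of the radical of the form $(u,v)\mapsto\int q\,u\overline v$ on
$W(p)$. Then $k$ of the small eigenvalues of $L_{p_\eps}$ are $o(\eps)$. The
others are bounded below in modulus by a positive multiple of $\eps$, and their
contribution to $F_\eps$ is $O(\eps)$.
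\end{lemma}
\begin{proof}
Let $\lambda$ be a small eigenvalue with normalized eigenfunction $\varphi$.
Then $|\lambda|\leq\|q_\eps\|_\infty$, so
$L_p\varphi=(\lambda-q_\eps)\varphi=O(\eps)$ in $L_2(\Omega)$. Hence
$(I-P)\varphi=O(\eps)$ in $H^1(\Omega)$, and $\Tr\varphi=O(\eps)$. Moreover,
$\lambda P\varphi=Pq_\eps\varphi$, so that
$(\lambda/\eps)P\varphi=PqP\varphi+o(1)$. The vectors $P\varphi$ form an
asymptotically orthonormal basis of $W(p)$. Therefore the numbers
$\lambda/\eps$, in increasing order, converge to the eigenvalues of $PqP$ on
$W(p)$. The lemma follows.
\end{proof}

Let $w\in W(p)$ be real and non-zero. Define the open set
$U=U_w=\{x\in\Omega:w(x)\neq0\}$ and
\[
W^0=\{v\in W(p):v=0\text{ on }U\}.
\]
We call $w$ {\bf rigid} if each element of $W(p)$ which vanishes on some ball
in $U$ belongs to $W^0$. Let $\cf$ be the space of all real bounded functions
which vanish outside a compact subset of $U$ and are orthogonal to $W(p)$. For
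$f\in\cf$ choose a real $z_f$ with $L_pz_f=f$. Its trace does not depend on the
choice. Set
\[
Z(p,w)=\{\Tr z_f:f\in\cf\}.
\]
If $g\in L_2(\Gamma)$ is real and $u$ is a real function with
$\gotb_p(u,v)=(g,\Tr v)$ for all $v$, then
\begin{equation}\label{e-dual}
(g,\Tr z_f)=\gotb_p(u,z_f)=\int_\Omega f\,u .
\end{equation}
We shall also use the following fact from linear algebra. If $u\in L_2(\Omega)$
and $\int fu=0$ for all $f\in\cf$, then $u$ coincides on $U$ with an element of
$W(p)$.

The next proposition constructs the resonance.

\begin{prop}\label{p-release}
Suppose that $w$ is rigid.
\begin{enumerate}[label={\rm(\alph*)}]
\item Let $h\in Z(p,w)$ and $\tau\in\Ri\setminus\{0\}$. Then there are
$p_\eps=(a,c+q_\eps)\to p$ such that $W(p_\eps)=W^0$ and
$-\beta\in\rho(D_{p_\eps})$ for small $\eps$, and
$R_{p_\eps}\to R_p+\tau\,h\otimes h$ in norm.
\item There are $p_\eps\to p$ such that $\dim W(p_\eps)=1+\dim W^0$ for small
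$\eps$.
\end{enumerate}
\end{prop}
\begin{proof}
{\bf Step 1.} For $f\in\cf$ consider the form
$M_f(u,v)=\int_Uf\,u\overline v/w$ on $W(p)$. Its radical contains
$N=W^0\oplus\Ci w$. We show that each $h\in Z(p,w)$ equals $\Tr z_f$ for some
$f\in\cf$ for which the radical is $N$.

Fix a ball $B$ with $\overline B\subset U$. The real $p$-solutions in $L_1(B)$
form a closed subspace. Let $\cf_0\subset L_\infty(B,\Ri)$ be its annihilator.
Then $\cf_0\subset\cf$, and $\Tr z_f=0$ for all $f\in\cf_0$ by (\ref{e-dual}).
Choose $f_0\in\cf_0$ such that $M_{f_0}$ has maximal rank, and let $v$ be a
real element of its radical. Then $M_f(v,v)=0$ for all $f\in\cf_0$, since
otherwise $M_{f_0+sf}$ would have larger rank for small $s\neq0$. By the
Hahn--Banach theorem $v^2/w$ is a $p$-solution on $B$.

If $y$ is a real $p$-solution on $B$, then $\divv(w^2a\nabla(y/w))=0$ weakly on
$B$. (Test the equation for $y$ with $w\phi$, the equation for $w$ with
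$y\phi$, and subtract.) So both $\xi=v/w$ and $\xi^2$ solve this equation. For
all $\phi\in C_c^\infty(B)$ it follows that
\[
2\int\phi\,w^2a\nabla\xi\cdot\nabla\xi
=2\int w^2a\nabla\xi\cdot\nabla(\xi\phi)-\int w^2a\nabla(\xi^2)\cdot\nabla\phi=0 .
\]
Hence $\xi$ is constant on $B$. Since $w$ is rigid, $v\in N$. So $M_{f_0}$ has
radical $N$. For each $f\in\cf$ the same is true for $M_{f+sf_0}$ if $s$ is
large, and $\Tr z_{f+sf_0}=\Tr z_f$.

\smallskip\noindent
{\bf Step 2.} Let $f$ be as in Step~1, write $z=z_f$ and let $\lambda\in\Ri$.
Define
\[
\psi_\eps=w+\eps z,\qquad
q_\eps=-\frac{\eps f}{\psi_\eps}+\lambda\eps^2\one_U,\qquad
p_\eps=(a,c+q_\eps),
\]
where the quotient is $0$ outside the support of $f$. On that support $z$ is
bounded and $|w|$ has a positive lower bound. So $q_\eps/\eps\to-f/w$
uniformly. Since $w=0$ outside $U$,
\begin{equation}\label{e-quasi}
L_{p_\eps}\psi_\eps=\lambda\eps^2\one_U\psi_\eps
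=\lambda\eps^2\psi_\eps-\lambda\eps^3\one_{\Omega\setminus U}\,z .
\end{equation}
Also $W^0\subset W(p_\eps)$, because $q_\eps$ vanishes outside $U$. By
Lemma~\ref{l-first} exactly $1+\dim W^0$ eigenvalues of $L_{p_\eps}$ are
$o(\eps)$. Of these, $\dim W^0$ are zero with eigenfunctions in $W^0$. Let
$\lambda_\eps$ be the remaining one, with normalized eigenfunction
$\varphi_\eps\perp W^0$.

If $h=0$ and $\lambda=0$, then $\psi_\eps\in W(p_\eps)\setminus W^0$ by
(\ref{e-quasi}). This proves (b).

For (a) choose $\lambda=(\tau\|w\|_2^2)^{-1}$. Write
$\psi_\eps=w_\eps+\alpha_\eps\varphi_\eps+y_\eps$, with $w_\eps\in W^0$ and
$y_\eps$ orthogonal to $W^0$ and $\varphi_\eps$. Then $w_\eps=O(\eps)$, since
$w\perp W^0$. By (\ref{e-quasi}),
\[
(L_{p_\eps}-\lambda\eps^2)y_\eps=O(\eps^3)\qquad\text{and}\qquad
(\lambda_\eps-\lambda\eps^2)\alpha_\eps=O(\eps^3).
\]
The eigenvalues which occur in $y_\eps$ have distance at least a positive
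multiple of $\eps$ to $\lambda\eps^2$. So $y_\eps=O(\eps^2)$ in $L_2(\Omega)$,
and then also in $H^1(\Omega)$ by (\ref{e-ell}). Consequently
\[
|\alpha_\eps|\to\|w\|_2,\qquad\lambda_\eps=\lambda\eps^2+O(\eps^3),\qquad
\alpha_\eps\Tr\varphi_\eps=\eps h+O(\eps^2).
\]
In particular $\ker L_{p_\eps}=W^0=W(p_\eps)$, so $-\beta\in\rho(D_{p_\eps})$.
Together with Lemma~\ref{l-first} one obtains $F_\eps\to\tau\,h\otimes h$. Now
apply Theorem~\ref{t-defect}.
\end{proof}

A rigid element can be produced without a jump of the graph.

\begin{lemma}\label{l-minimal}
Suppose that $W(p)\neq\{0\}$. Then there is a real non-zero $w\in W(p)$ with
the following properties. Let $U=U_w$, $p_t=(a,c+t\one_{\Omega\setminus U})$
and $W'=\{v\in W(p):v=0\text{ a.e.\ on }\Omega\setminus U\}$. No non-zero
element of $W'$ vanishes on a ball in $U$. For small $t>0$ one has $W(p_t)=W'$
and $-\beta\in\rho(D_{p_t})$. Moreover, $R_{p_t}\to R_p$ in norm as
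$t\downarrow0$.
\end{lemma}
\begin{proof}
Choose $w$ such that $\dim W'$ is minimal. If a real non-zero $v\in W'$
vanished on a ball in $U$, then the corresponding space for $v$ would be a
subspace of $W'$ which does not contain $w$. This is impossible. The space $W'$
is the radical of the form in Lemma~\ref{l-first} for
$q=\one_{\Omega\setminus U}$, and $W'\subset W(p_t)$. So $\ker L_{p_t}=W'$ for
small $t>0$ and $F_t=O(t)$. Use (\ref{e-ker}) and Theorem~\ref{t-defect}.
\end{proof}

Thus for small $t>0$ the function $w$ is rigid for $p_t$, with $W^0=\{0\}$. We
can now prove the first main theorem. Its proof does not use Section~\ref{S5}.

\begin{proof}[{\bf Proof of Theorem~\ref{t-iff}}]
The implication (i)$\Rightarrow$(ii) is in Corollary~\ref{c-defect} and
(ii)$\Rightarrow$(iii) is trivial.

`(iii)$\Rightarrow$(i)'. Suppose that $W(p)\neq\{0\}$. Adopt the notation of
Lemma~\ref{l-minimal}, and define $\cf$ with $W'$ in place of $W(p)$. Let $P'$
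be the orthogonal projection onto $W'$. For $t\in\Ci$ let
$T_t\colon H^1(\Omega)\to H^1(\Omega)'$ be the operator of the form
$\gotb_{p_t}(u,v)+(P'u,v)$. It is a compact perturbation of an invertible
operator, and it is invertible for small $t>0$. By the analytic Fredholm
theorem $t\mapsto T_t^{-1}$ is meromorphic on $\Ci$. For $f\in\cf$ set
$h_f(t)=\Tr T_t^{-1}f$. If $t$ is real and $T_t$ is invertible, then testing
with elements of $W'$ shows that $P'T_t^{-1}f=0$. Hence $h_f(t)\in Z(p_t,w)$
for small $t>0$.

We claim that $h_f$ is not identically zero for some $f\in\cf$. Suppose the
contrary. Choose $t>0$ such that $T_t$ is invertible and the form
$\gotb_p(u,v)+t(u,v)$ is coercive. Let $u$ be the image under $T_t^{-1}$ of the
functional $v\mapsto(\one_\Gamma,\Tr v)$. Then $u$ is real and $P'u=0$.
Moreover, $\int fu=(\one_\Gamma,h_f(t))=0$ for all $f\in\cf$. After subtracting
an element of $W'$ we may assume that $u=0$ on $U$, while still
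$\gotb_{p_t}(u,v)=(\one_\Gamma,\Tr v)$ for all $v$. But then
\[
\gotb_p(u,v)+t\,(u,v)=(\one_\Gamma,\Tr v)
\]
for all $v\in H^1(\Omega)$. Clearly $u\neq0$, and the choice $v=u^-$ gives
$u\geq0$. Since $\Omega$ is connected, the Harnack inequality gives $u>0$ on
$\Omega$. This contradiction proves the claim.

So there are $f\in\cf$, an integer $k$ and a real $h\neq0$ such that
$t^{-k}h_f(t)\to h$ in $L_2(\Gamma)$ as $t\downarrow0$. Apply
Proposition~\ref{p-release}(a) to $p_t$ and $t^{-k}h_f(t)$, with $\tau=1$. A
diagonal argument gives potentials $c_n\to c$ such that
$R_{(a,c_n)}\to R_p+h\otimes h$ in norm. Hence $D_{(a,c_n)}$ converges to a
graph different from $D_p$, and (iii) fails.
\end{proof}

In order to choose $h$ freely we perturb the principal part as well and use
Theorem~\ref{t-generic}.

\begin{prop}\label{p-any}
Let $w\in W(p)$ be rigid and $U=U_w$. Let $K\subset\Omega\setminus U$ be a
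compact, possibly empty, set such that $\Omega\setminus K$ is connected and all
elements of $W(p)$ vanish a.e.\ outside $U\cup K$. Let $\tau\in\Ri$ and let
$h\in L_2(\Gamma)$ be real. Then there are $p_n\to p$ such that $W(p_n)=W^0$
and $-\beta\in\rho(D_{p_n})$ for all $n$, and
$R_{p_n}\to R_p+\tau\,h\otimes h$ in norm.
\end{prop}
\begin{proof}
By Theorem~\ref{t-generic} there are $p_n'\to p$ with the unique continuation
property. Define $p_n''=p$ on $U\cup K$ and $p_n''=p_n'$ elsewhere. The
elements of $W(p)$ and their gradients vanish a.e.\ where the coefficients were
changed. So $W(p)\subset W(p_n'')$. By Corollary~\ref{c-defect} one has
$W(p_n'')=W(p)$ and $-\beta\in\rho(D_{p_n''})$ for large $n$, and
$R_{p_n''}\to R_p$. In particular $w$ is rigid for $p_n''$.

We show that $Z(p_n'',w)$ is dense in $L_2(\Gamma,\Ri)$ for large $n$. Let $g$
be real and orthogonal to this space. Let $u$ be real with
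$\gotb_{p_n''}(u,v)=(g,\Tr v)$ for all $v$. By (\ref{e-dual}) we may subtract
an element of $W(p)$ and assume that $u=0$ on $U$. The coefficients on $U$ are
then irrelevant, so $u$ is a $p_n'$-solution on $\Omega\setminus K$. By unique
continuation $u=0$ on $\Omega\setminus K$. Hence $(g,\Tr v)=0$ for all $v$
which vanish near $K$, and $g=0$.

Choose $h_n\in Z(p_n'',w)$ with $h_n\to h$, and $\tau_n\neq0$ with
$\tau_n\to\tau$. Apply Proposition~\ref{p-release}(a) to $p_n''$, $h_n$ and
$\tau_n$, and take a diagonal sequence.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{t-rankone}}]
By (\ref{e-form}) we can choose $\beta$ such that
$(B+\beta I)^{-1}=R_p+\tau\,h\otimes h$ with $\tau$ and $h$ real. Let $p_t$ be
as in Lemma~\ref{l-minimal}. For small $t>0$ apply Proposition~\ref{p-any} to
$p_t$, with $K=\emptyset$. It shows that the graph with resolvent
$R_{p_t}+\tau\,h\otimes h$ at $-\beta$ belongs to $\Lim(p_t)$. Let
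$t\downarrow0$ and use (\ref{e-diag}).
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{t-all}}]
The implication (ii)$\Rightarrow$(i) is trivial and (i)$\Rightarrow$(iii) is
Corollary~\ref{c-defect}(b).

`(iii)$\Rightarrow$(ii)'. We argue by induction on $m$. The case $m=0$ is
trivial and the case $m=1$ is Theorem~\ref{t-rankone}. Let $m\geq2$ and let
$w_1,\dots,w_m$ be a real basis supported in the disjoint closed balls
$K_1,\dots,K_m$. Write $B$ as in (\ref{e-form}). The function $w=w_m$ is rigid
and $W^0$ is spanned by $w_1,\dots,w_{m-1}$. Apply Proposition~\ref{p-any} with
$K=K_1\cup\dots\cup K_{m-1}$. One obtains $p_n\to p$ with $W(p_n)=W^0$ and
$R_{p_n}\to R_p+\tau_m\,h_m\otimes h_m$. By the induction hypothesis the graph
with resolvent $R_{p_n}+\sum_{k<m}\tau_k\,h_k\otimes h_k$ at $-\beta$ belongs
to $\Lim(p_n)$. Now use (\ref{e-diag}).
\end{proof}

Finally we show that every value of $m$ occurs in Theorem~\ref{t-all}. So the
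rank bound in Corollary~\ref{c-defect} cannot be improved.

\begin{exam}\label{x-balls}
Let $d=3$ and $m\in\Ni$. Filonov \cite{Fil} constructed coefficients on a ball
which admit a non-zero compactly supported solution; see also \cite{AEKS}
Section~7. Apply Lemma~\ref{l-minimal} and then
Proposition~\ref{p-release}(b), with this ball as the domain. One obtains
coefficients $\hat p$ on the ball with $\dim W(\hat p)=1$. Choose disjoint
closed balls $K_1,\dots,K_m\subset\Omega$. Let $p$ be a translated and rescaled
copy of $\hat p$ on each of them, and let $p=(I,0)$ elsewhere.

The copies of a real generator of $W(\hat p)$, extended by zero, belong to
$W(p)$. Conversely, let $v\in W(p)$. Its extension by zero is harmonic on the
connected set $\Ri^3\setminus\bigcup_kK_k$, and hence vanishes there. So the
restriction of $v$ to each ball is a solution with vanishing Cauchy data, and
therefore a multiple of the corresponding copy. Thus $\dim W(p)=m$, and by
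Theorem~\ref{t-all} the set $\Lim(p)$ consists precisely of the real
self-adjoint graphs $B$ with $r(B,D_p)\leq m$.
\end{exam}

\end{document}
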